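\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Rearrangement inequalities on the lattice graph]{A short proof of the rearrangement inequalities on the lattice graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The P\'olya--Szeg\H{o} inequality says that symmetric decreasing rearrangement on $\R^n$ does not increase $\|\nabla f\|_{L^p}$. Gupta and Steinerberger showed that on the lattice graph $\Z^2$ this survives up to a constant: $4^{1+1/p}$ for the spiral rearrangement and $2^{1/p}$ for the Wang--Wang rearrangement. We give a short proof of both inequalities and of their extension to general graphs. It compares the sorted values of $f$ with the sorted values of its local maximum. The same argument gives the constant $2$ for the spiral rearrangement and $d^{1/p}$ for the Wang--Wang rearrangement on $\Z^d$, for all $1\le p\le\infty$.
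\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rearrangements.}
If $f:\R^n\to\R_{\ge0}$ vanishes at infinity and $f^*$ is its symmetric decreasing rearrangement, then the P\'olya--Szeg\H{o} inequality
\begin{equation}\label{eq:ps}
\|\nabla f^*\|_{p}\le\|\nabla f\|_{p}
\end{equation}
holds for $1\le p\le\infty$, see \cite{baernstein, ps}. We are concerned with its counterparts on graphs. Let $G=(V,E)$ be an infinite, connected graph with finite degrees, and put
\[
\|\nabla f\|_p^p=\sum_{\{x,y\}\in E}|f(x)-f(y)|^p,
\]
with a supremum when $p=\infty$. The main example is $(\Z^d,\ell^1)$, in which $x\sim y$ means $\|x-y\|_{\ell^1}=1$. The following notion is due to Pruss \cite{pruss}.

\begin{definition}
Fix an enumeration $v_1,v_2,\dots$ of $V$. Let $f:V\to\R$ \emph{vanish at infinity}, meaning that $|f|$ exceeds any given $t>0$ at only finitely many vertices. Its \emph{rearrangement} $f^*$ takes at $v_n$ the $n$-th largest value of $|f|$, counted with multiplicity.
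\end{definition}

For a suitable enumeration of a regular tree, \eqref{eq:ps} was proved by Pruss \cite{pruss} for $p=2$ and by Steinerberger \cite{st} for all $p$. On $\Z^2$ it fails at $p=2$ for every enumeration, as Hajaiej, Han and Hua \cite{hhh} showed. Gupta and Steinerberger \cite{gs} then proved that it holds up to a constant for several natural enumerations.

Their proof, also presented in \cite{thesis}, is the only earlier one we know. It builds an infinite comparison tree from the isoperimetric profile of $G$, transfers $f$ to the tree by a modified coarea formula, and routes the edges of $G$ along paths in the tree with bounded overlap. We recover all the inequalities of \cite{gs} without the tree or the coarea formula. Instead we replace $f(y)$ by the maximum of $f$ over $y$ and its neighbours, sort both functions, and subtract.

\subsection{Spiral Rearrangement.}
The spiral enumeration of $\Z^2$ starts at the origin and makes $1,1,2,2,3,3,\dots$ steps, turning left after each run (Fig.~\ref{fig:labels}). In \cite[\S1.2]{gs} the following is proved with $4^{1+1/p}$ in place of $2$.

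\begin{theorem}\label{thm:spiral}
If $f:\Z^2\to\R$ vanishes at infinity and $1\le p\le\infty$, then the spiral rearrangement satisfies
\[
\|\nabla f^*\|_p\le 2\,\|\nabla f\|_p .
\]
\end{theorem}

The proof uses no outside result. Steinerberger \cite[\S2.1]{st} obtained the constant $1$ for $p=1$ and $2$ for $p=\infty$, and asked whether $2$ works for all $p$. No smaller number does: the function $f(x)=\max(2-\|x\|_{\ell^1},0)$ has $\|\nabla f\|_\infty=1$, while $f^*(v_1)=2$, $f^*(v_6)=0$ and $v_1\sim v_6$. We do not determine the best constant for an individual $p\in(1,\infty)$.

\begin{figure}[ht]
\[
\begin{array}{ccccc}
17&16&15&14&13\\
18&5&4&3&12\\
19&6&1&2&11\\
20&7&8&9&10\\
21&22&23&24&25
\end{array}
\qquad\qquad
\begin{array}{ccccc}
&&8&&\\
&7&2&6&\\
11&4&1&3&9\\
&12&5&10&\\
&&13&&
\end{array}
\]
\caption{The first labels of the spiral enumeration (left) and of the Wang--Wang enumeration (right).}
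\label{fig:labels}
\end{figure}

\subsection{Wang--Wang Rearrangement.}
For $A\subset V$, let $\partial_V(A)$ be the set of vertices outside $A$ that have a neighbour in $A$, and let
\[
\partial_V^n=\min_{|A|=n}|\partial_V(A)| .
\]
An enumeration of $\Z^d$ \emph{respects the $\ell^1$-norm} if it lists points of smaller norm first. Wang and Wang \cite{ww} solved the vertex-isoperimetric problem on $\Z^d$ by constructing an enumeration that respects the $\ell^1$-norm and satisfies
\begin{equation}\label{eq:ww}
\partial_V(\{v_1,\dots,v_n\})=\{v_j:\ n<j\le n+\partial_V^n\}\qquad\text{for all }n\ge1
\end{equation}
(see also \cite{bs}). As in \cite{gs}, we take these two properties of the enumeration as given, and we use nothing else about it.

\begin{theorem}\label{thm:wang}
If $f:\Z^d\to\R$ vanishes at infinity and $1\le p\le\infty$, then the Wang--Wang rearrangement satisfies
\[
\|\nabla f^*\|_p\le d^{1/p}\,\|\nabla f\|_p .
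\]
\end{theorem}

The case $d=2$ is the theorem of \cite[\S1.3]{gs}, where the constant $d^{1/p}$ is suggested for higher dimensions and left open.

\subsection{An abstract theorem.}
For general graphs we obtain the following statement, which appears in \cite[\S1.4]{gs} with $c+1$ in place of $\lceil c\rceil$.

\begin{theorem}\label{thm:abstract}
Let $G$ have degrees at most $D$ and let $\partial_V^n$ be nondecreasing in $n$. Suppose that an enumeration satisfies, for some $c>0$ and all $n\geq 1$,
\[
\partial_V(\{v_1,\dots,v_n\})\subseteq\{v_j:\ n<j\le n+c\,\partial_V^n\}.
\]
Then, for all $f$ vanishing at infinity and all $1\le p\le\infty$,
\[
\|\nabla f^*\|_p\le\lceil c\rceil\, D^{1/p}\,\|\nabla f\|_p .
\]
\end{theorem}

The corresponding result for $\Z^d$ is given in \cite{gs} with an unspecified constant $c_d$. Our argument shows that one can take $c_d=4d$.

\begin{corollary}\label{cor}
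For every enumeration of $\Z^d$ that respects the $\ell^1$-norm, all $f$ vanishing at infinity and all $1\le p\le\infty$,
\[
\|\nabla f^*\|_p\le 2\,(2d)^{1/p}\,\|\nabla f\|_p .
\]
\end{corollary}

The closest precedent for our method is Steinerberger's proof of the case $p=\infty$ \cite[Theorem 3]{st}, which repeatedly enlarges the set where $f$ is largest by its neighbours. We combine that idea with the classical fact that sorting is a contraction in $\ell^p$ \cite[Theorem 3.5]{ll}. Enlarging level sets is also a known route to \eqref{eq:ps} in $\R^n$, see Bianchi, Gardner, Gronchi and Kiderlen \cite{bggk}. Gradients defined through local suprema are a familiar tool in isoperimetry, see Bobkov and Houdr\'e \cite{bh} and, on graphs, Bobkov, Houdr\'e and Tetali \cite{bht}.

\subsection{Structure of the paper.}
\begin{enumerate}
\item \S\ref{sec:max} introduces the local maximum and proves the Main Lemma, on which all the results rest.
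\item \S\ref{sec:spiral} treats the spiral. A crude count in \S\ref{sec:crude} already proves the inequality of \cite{gs}. The refinement in \S\ref{sec:two} is needed only for the constant $2$.
\item \S\ref{sec:wang} proves Theorem \ref{thm:wang}.
\item \S\ref{sec:last} proves Theorem \ref{thm:abstract} and Corollary \ref{cor}.
\end{enumerate}

\section{The Local Maximum}\label{sec:max}

\subsection{Definition.}
It suffices to prove our inequalities for $p<\infty$ and finitely supported $f\ge0$. For such $f$, the case $p=\infty$ follows by letting $p\to\infty$. For general $f$, the function $f_\varepsilon=\max(|f|-\varepsilon,0)$ has finite support, $\|\nabla f_\varepsilon\|_p\le\|\nabla f\|_p$, and $(f_\varepsilon)^*=\max(f^*-\varepsilon,0)$ tends to $f^*$ pointwise as $\varepsilon\to0$. Since $\ell^p$-norms are lower semicontinuous under pointwise limits, the inequality passes to $f$.

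From now on, then, $f\ge0$ has finite support and $1\le p<\infty$.

\begin{definition}
The \emph{local maximum} of $f$ is the finitely supported function
\[
Mf(y)=\max\{f(x):\ x=y\ \text{ or }\ x\sim y\}.
\]
We write $a_n$ and $b_n$ for the $n$-th largest values of $f$ and $Mf$, and set
\[
g_n=b_n-a_n\ge0 .
\]
\end{definition}

Given an enumeration, we denote an edge $v_i\sim v_j$ by $(i,j)$, always with $i<j$. Thus $\|\nabla f^*\|_p^p=\sum_{(i,j)}(a_i-a_j)^p$.

\subsection{Main Lemma.}
We first recall why sorting is a contraction.

\begin{lemma}\label{lem:sort}
$\|b-a\|_p\le\|Mf-f\|_p$.
\end{lemma}

\begin{proof}
If $s\ge s'$ and $t\ge t'$, then
\[
|t-s|^p+|t'-s'|^p\le|t'-s|^p+|t-s'|^p
\]
by convexity, since $t-s$ and $t'-s'$ lie between $t'-s$ and $t-s'$ and have the same sum as they do. List the support of $Mf$ in decreasing order of $f$. Sort the values of $Mf$ along this list by swapping adjacent values that are out of order. No swap increases the $\ell^p$-distance to $f$.
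\end{proof}

\begin{lemma}[Main Lemma]\label{lem:main}
We have $\|g\|_p\le\|\nabla f\|_p$, and
\begin{equation}\label{eq:main}
a_i-a_j\le g_j\qquad\text{whenever}\quad j\le i+\partial_V^i .
\end{equation}
\end{lemma}

\begin{proof}
Each nonzero value $Mf(y)-f(y)$ is the difference of $f$ along an edge on which $y$ is the endpoint with the smaller value. Different vertices $y$ therefore give different edges, and by Lemma \ref{lem:sort},
\[
\|g\|_p\le\|Mf-f\|_p\le\|\nabla f\|_p .
\]
Next, take a set $A$ of $i$ vertices on which $f\ge a_i$. Then $Mf\ge a_i$ on $A\cup\partial_V(A)$, a set of at least $i+\partial_V^i\ge j$ vertices. Hence $b_j\ge a_i$, which is \eqref{eq:main}.
\end{proof}

\subsection{Iteration.}
An edge whose labels are too far apart for \eqref{eq:main} is covered in several steps. We write $\psi^k$ for the $k$-th iterate of a map $\psi$.

\begin{lemma}\label{lem:iter}
Let $G$ have degrees at most $D$, and let $\psi:\N\to\N$ be strictly increasing with $\psi(n)\le n+\partial_V^n$. If $j\le\psi^k(i)$ for every edge $(i,j)$, then
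\[
\|\nabla f^*\|_p\le k\,D^{1/p}\,\|\nabla f\|_p .
\]
\end{lemma}

\begin{proof}
Applying \eqref{eq:main} to each step of $i,\psi(i),\dots,\psi^k(i)$ gives
\[
a_i-a_j\le a_i-a_{\psi^k(i)}\le g_{\psi(i)}+g_{\psi^2(i)}+\dots+g_{\psi^k(i)} .
\]
The iterates of $\psi$ are injective, so the right side, as a sequence in $i$, has $\ell^p$-norm at most $k\|g\|_p\le k\|\nabla f\|_p$. Each $i$ belongs to at most $D$ edges.
\end{proof}

\section{Proof of Theorem \ref{thm:spiral}}\label{sec:spiral}

\subsection{The inequality of Gupta and Steinerberger.}\label{sec:crude}
The only isoperimetric input is the usual count of rows and columns, which is used for edge boundaries in \cite{st}.

\begin{lemma}\label{lem:rows}
On $\Z^2$ we have $\partial_V^n\ge h(n):=2\lceil\sqrt n\,\rceil+2$.
\end{lemma}

\begin{proof}
A set of $n$ points meets at least $\lceil\sqrt n\,\rceil$ rows or at least that many columns, say rows. Each of these rows contains two boundary points, one at either end. There is another above the top row and another below the bottom row.
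\end{proof}

Let $(i,j)$ be an edge in the spiral enumeration and let $\ell=\lceil\sqrt i\,\rceil$. The first $\ell^2$ vertices form a square containing $v_i$, and the first $(\ell+2)^2$ vertices form that square with one layer added on every side. Hence
\[
j-i\le(\ell+2)^2-(\ell-1)^2=6\ell+3\le 3h(i).
\]
Put $\psi(n)=n+h(n)$. Since $h$ is nondecreasing, $\psi$ is strictly increasing and $\psi^3(i)\ge i+3h(i)\ge j$. Lemma \ref{lem:iter} gives
\[
\|\nabla f^*\|_p\le3\cdot4^{1/p}\,\|\nabla f\|_p ,
\]
which implies the inequality of \cite{gs}.

\subsection{The constant 2.}\label{sec:two}
Call an edge a \emph{rung} if it is not of the form $(k-1,k)$. The first rungs are
\[
(1,4),\ (1,6),\ (1,8),\ (2,9),\ (2,11),\ (3,12),\ \dots
\]
We match each rung with the edge $(k-1,k)$ halfway between its labels.

\begin{lemma}\label{lem:rungs}
The rungs can be listed as $(i_k,j_k)$, $k=3,4,5,\dots$, so that the $j_k$ are distinct, $i_k<k<j_k$, and
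\[
k-i_k=j_k-(k-1)\le h(i_k).
\]
\end{lemma}

\begin{proof}
Let $t_m=\lfloor m^2/4\rfloor+1$. The $m$-th side of the spiral runs from label $t_m$ to label $t_{m+1}$. For $m=-1,0$ we regard the side as the single vertex $v_1$, in agreement with $t_{-1}=t_0=t_1=1$.

For $n\ge2$, the vertices with labels below $t_n$ form a rectangle, and side $n$ runs along the outside of it. So the only earlier neighbour of the corner $v_{t_n}$ is its predecessor. A vertex interior to side $n$ has exactly one more, directly opposite on side $n-4$. In particular, no two rungs have the same larger label.

Side $m+4$ runs in the same direction as side $m$ and overhangs it by one vertex at each end. Since $t_{m+4}-t_m=2m+4$, the rungs are
\[
(i,j)=(i,\ i+2m+5),\qquad m\ge-1,\quad t_m\le i\le t_{m+1}.
\]
Give this rung the index $k=i+m+3$. For fixed $m$, these indices run from $t_m+m+3$ to $t_{m+1}+m+3$, so each $k\ge3$ occurs exactly once. We have $k-i=j-(k-1)=m+3\ge2$. Finally, $i>m^2/4$ gives $m<2\lceil\sqrt i\,\rceil$, that is, $m+3\le h(i)$.
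\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spiral}]
Let $k\ge3$. Since $h(i_k)\le h(k-1)$, Lemmas \ref{lem:rows} and \ref{lem:rungs} allow us to apply \eqref{eq:main} to the pairs $i_k,k$ and $k-1,j_k$. Adding the two inequalities gives
\[
(a_{i_k}-a_{j_k})+(a_{k-1}-a_k)\le g_k+g_{j_k}.
\]
The only edge not accounted for is $(1,2)$, and $a_1-a_2\le g_2$. We use $x^p+y^p\le(x+y)^p\le2^{p-1}(x^p+y^p)$ for $x,y\ge0$, and the fact that the $j_k$ are distinct and greater than $2$, to conclude that
\[
\|\nabla f^*\|_p^p\le g_2^p+2^{p-1}\sum_{k\ge3}\big(g_k^p+g_{j_k}^p\big)\le2^p\|g\|_p^p\le2^p\|\nabla f\|_p^p .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:wang}}\label{sec:wang}

\begin{proof}
By \eqref{eq:ww}, every edge $(i,j)$ satisfies $j\le i+\partial_V^i$, so $a_i-a_j\le g_j$. The enumeration respects the $\ell^1$-norm, so an earlier neighbour of $v_j$ is obtained by moving a nonzero coordinate of $v_j$ one step towards $0$. There are at most $d$ such neighbours. Therefore
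\[
\|\nabla f^*\|_p^p=\sum_{(i,j)}(a_i-a_j)^p\le d\sum_jg_j^p\le d\,\|\nabla f\|_p^p .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:abstract} and Corollary \ref{cor}}\label{sec:last}

In this section
\[
\psi(n)=n+\partial_V^n=\min_{|A|=n}|A\cup\partial_V(A)| .
\]

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Let $k=\lceil c\rceil$. Since $\partial_V^n$ is nondecreasing, $\psi$ is strictly increasing, and every edge $(i,j)$ satisfies $j\le i+k\,\partial_V^i\le\psi^k(i)$. Apply Lemma \ref{lem:iter}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Removing from a finite set $A\subset\Z^d$ a point $x$ with largest first coordinate removes $x+(1,0,\dots,0)$ from $A\cup\partial_V(A)$. Hence $\psi$ is strictly increasing.

Let $\beta_r$ be the number of points of $\ell^1$-norm at most $r$. Balls are initial segments of the Wang--Wang enumeration, so \eqref{eq:ww} gives $\psi(\beta_r)=\beta_{r+1}$. Now take any enumeration that respects the $\ell^1$-norm, and an edge $(i,j)$ with $\|v_i\|_{\ell^1}=r$. Then $j\le\beta_{r+1}$. If $r\ge1$, then $i>\beta_{r-1}$, and if $r=0$, then $i=\beta_0$. In both cases $\psi^2(i)\ge\beta_{r+1}\ge j$. Apply Lemma \ref{lem:iter} with $k=2$ and $D=2d$.
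\end{proof}

\end{document}
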